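\documentclass[11pt,leqno]{amsart}
\usepackage[letterpaper,margin=2.7cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Rigidity and sharp width bounds for collapsed translators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the grim reaper cylinder is the only properly immersed translator in a slab of width $\pi$ in $\R^3$ whose projection onto a face of the slab misses a segment of a fixed length. No entropy bound is needed. Some condition of this kind is necessary: we construct non-planar embedded translators of finite entropy in arbitrarily thin slabs. For every integer $m\geq2$ other than $3$, we determine the infimum of the widths of non-planar translators of entropy at most $m$.
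\end{abstract}

\maketitle

\section{Introduction}

Translating solitons model Type II singularities of the mean curvature flow. Those confined to a slab, called collapsed, have had a prominent role since Wang's work on convex solutions \cite{W}. The basic example is the grim reaper cylinder
\[
\Gamma\times\R=\{(x,y,z):\ z=-\log\cos x,\ |x|<\pi/2\}.
\]

Throughout, a \emph{translator} is a connected, properly immersed surface $\Sigma\subseteq\R^3$ without boundary whose mean curvature vector satisfies
\begin{equation}\label{Eq_Transl}
\mathbf H=e_3^\perp .
\end{equation}
We write $\lambda(\Sigma)$ for its entropy. Complete solutions of finite entropy are automatically proper \cite{C}. A vertical slab of width $\omega$ is always normalized to be $\{|x|\leq\omega/2\}$, and $P(x,y,z)=(y,z)$ is the projection along the $x$-axis.

A complete translating graph has width at least $\pi$, with equality only for $\Gamma\times\R$; see \cite{HIMW}, \cite{BLT}. Impera, M{\o}ller and Rimoldi obtained the following result without assuming graphicality.

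\begin{theorem}[\cite{IMR}]\label{Thm_IMR}
Let $\Sigma$ be a translator of finite entropy in a vertical slab of width $\kappa\pi$, $\kappa\geq1$. Suppose that $(1-\kappa^2/2)z+\alpha y$ is bounded below on $\Sigma$, where $\alpha^2\geq\kappa^2-1$. Then $\kappa=1$, $\alpha=0$ and $\Sigma$ is a grim reaper cylinder.
\end{theorem}

Several related results are known. Hoffman, Mart\'in and White \cite[Theorem 1.4]{HMW1} excluded widths less than $\pi$ when $z$ is bounded below on one slice $\{y=y_0\}$. M{\o}ller, Savas-Halilaj and Smoczyk \cite{MSS} excluded them in every dimension when $z$ is bounded below. They also proved rigidity at width $\pi$ provided that $e^z\cos x$ attains a local minimum. For embedded collapsed translators of finite genus and finite entropy, Gama, Mart\'in and M{\o}ller \cite{GMM1,GMM2,GMM3} developed a structure theory which rules out non-planar examples of width less than $\pi$ and classifies those of entropy less than $3$.

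Our first result removes the entropy assumption from the rigidity theorem, and replaces the halfspace assumption by a condition on a compact set.

\begin{theorem}\label{Thm_Rig}
Let $\Sigma$ be a translator in a vertical slab of width $\pi$. If $P(\Sigma)$ misses some closed segment of length $250$, then $\Sigma$ is a vertical translate of $\Gamma\times\R$.
\end{theorem}

The number $250$ is not optimal. The theorem applies in particular if $z$ is bounded below on a single slice. For slanted halfspaces we obtain the full range of slopes.

\begin{corollary}\label{Cor_Half}
Let $\Sigma$ be a translator contained in a vertical slab of width $\omega$ and in a halfspace $\{\la X,\mathbf v\ra\geq c\}$, where $\mathbf v\perp e_1$ is a unit vector. Then $\omega\la \mathbf v,e_3\ra\geq\pi$. If $\omega=\pi$, then $\mathbf v=e_3$ and $\Sigma$ is a grim reaper cylinder.
\end{corollary}

\begin{remark}
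Tilted grim reaper cylinders give equality for every $\omega\geq\pi$. The corollary contains Theorem \ref{Thm_IMR}: there $\la\mathbf v,e_3\ra\leq\max\{0,2\kappa^{-2}-1\}$, which is less than $1/\kappa$ when $\kappa>1$. Related estimates for translators in half-slabs appear in \cite[Appendix B]{HMW2}.
\end{remark}

One would like to drop the remaining hypothesis, and prove that planes and grim reaper cylinders are the only translators of width at most $\pi$. Whether non-planar translators of width less than $\pi$ exist was posed as an open problem in \cite{IMR}; see also \cite[Remark 1.7]{HMW1}. They do exist, even with finite entropy. For an integer $m\geq2$, define $\omega_m\in(0,\pi]$ by
\begin{equation}\label{Eq_omega}
\sin^2\frac{\omega_m}2=\frac{m-1}{\lfloor m/2\rfloor\lceil m/2\rceil}.
\end{equation}
This sequence is non-increasing, with $\omega_2=\omega_3=\pi$, $\omega_4=2\pi/3$ and $\omega_m\sim4/\sqrt m$.

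\begin{theorem}\label{Thm_Ex}
For every integer $m\geq4$ and every $\omega>\omega_m$, there is a properly embedded, singly periodic translator of entropy $m$ in a vertical slab of width $\omega$. In particular, every vertical slab contains a non-planar embedded translator of finite entropy.
\end{theorem}

These surfaces have infinite genus. They are as thin as their entropy permits, even among immersed translators of arbitrary topology.

\begin{theorem}\label{Thm_Width}
Let $\Sigma$ be a non-planar translator of finite entropy in a vertical slab of width $\omega$, and let $m=\lfloor\lambda(\Sigma)\rfloor$. Then $m\geq2$ and
\[
\omega\geq\omega_m\quad\text{if }m\neq3,\qquad\qquad \omega\geq\frac{2\pi}3+\sqrt3-1\quad\text{if }m=3.
\]
If $m=2$ and $\omega=\pi$, then $\Sigma$ is a grim reaper cylinder.
\end{theorem}

By \eqref{Eq_omega} we have $\sin^2(\omega_m/4)\geq1/m$, with equality for even $m$. The bound for $m=3$ exceeds $4/\sqrt3$. Hence the last two theorems give:

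\begin{corollary}
A non-planar translator in a vertical slab of width $\omega$ satisfies $\omega^2\lambda(\Sigma)>16$, and the constant $16$ is optimal.
\end{corollary}

\begin{remark}
The case $m=3$ is not settled here. The optimal width lies between $2\pi/3+\sqrt3-1>0.899\,\pi$ and $\pi$, the upper bound coming from the tridents recalled in Section \ref{Sec_Examples}. We also do not decide whether $\omega_m$ is attained for $m\geq4$.
\end{remark}

Theorem \ref{Thm_Rig} uses the superharmonicity of $e^z\cos x$ discovered in \cite{IMR}. In place of parabolicity, we use barriers to show that this function attains its minimum. For Theorem \ref{Thm_Width} we compare fluxes through two long horizontal segments. The flux of $e_3$, used before in \cite{NT,LT,GMM3}, shows that a non-planar translator loses at least two sheets between them. The flux of $\cos(x-c)e_3-\sin(x-c)e_1$ shows how much width this loss requires. Since no graphical description of the ends is available, we count sheets by an argument modelled on Allard's strong constancy lemma \cite{A2}. Theorem \ref{Thm_Ex} is a desingularization, like Nguyen's constructions from Scherk surfaces \cite{N1,N2}. We use instead Karcher's saddle towers with several parallel ends, which allow us to join \emph{incomplete} grim reapers.

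Sections \ref{Sec_Examples} and \ref{Sec_Prelim} contain examples and background. Theorems \ref{Thm_Rig}, \ref{Thm_Width} and \ref{Thm_Ex} are proved in Sections \ref{Sec_Rig}, \ref{Sec_Width} and \ref{Sec_Ex}, respectively.

\section{Examples}\label{Sec_Examples}

The following examples are the ones relevant to the sharpness of our results.

\begin{enumerate}
\item The tilted grim reaper cylinder $z=\sqrt{\kappa^2-1}\,y-\kappa^2\log\cos(x/\kappa)$, $\kappa\geq1$, has width $\kappa\pi$ and entropy $2$. It lies in a halfspace with $\la\mathbf v,e_3\ra=1/\kappa$.
\item The tridents \cite{N1,HMW3} are singly periodic, with three sheets going up and one going down. They have entropy $3$, and their widths tend to $\pi$ as the period tends to zero.
\item The surfaces of Theorem \ref{Thm_Ex} have the following singular model. For $m\geq4$, consider the triangle with base $m-2$ and remaining sides $\lceil m/2\rceil$ and $\lfloor m/2\rfloor$. Its base angles $\psi_m^+$ and $\psi_m^-$ are acute. By \eqref{Eq_omega} and the law of cosines,
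\begin{equation}\label{Eq_Triangle}
\psi_m^++\psi_m^-=\omega_m,\qquad \lceil m/2\rceil e^{i\psi_m^+}+\lfloor m/2\rfloor e^{-i\psi_m^-}=m-2 .
\end{equation}
Take the half-plane $\{x=0,\ z\leq0\}$ with multiplicity $m-2$. Along its edge attach two pieces of grim reaper cylinders, with multiplicities $\lceil m/2\rceil$ and $\lfloor m/2\rfloor$, leaving at angles $\psi_m^+$ and $-\psi_m^-$ from $e_3$. The junction is balanced by \eqref{Eq_Triangle}. The two pieces are asymptotic to the planes $x=\pm\psi_m^\pm$, so the total width is $\omega_m$.
\end{enumerate}

\section{Some preliminary material}\label{Sec_Prelim}

\subsection{Identities on translators}
Let $\nu=(\nu_1,\nu_2,\nu_3)$ be a local unit normal, and put $\nu'=(\nu_2,\nu_3)$. We write $D$ for Euclidean derivatives, and $\nabla$, $\dv$, $\Delta$ for the operators of $\Sigma$. Thus $|\nabla x|=|\nu'|$ and $|\mathbf H|=|\nu_3|\leq1$. Let $L=\Delta+\la\nabla z,\nabla\,\cdot\,\ra$. For an ambient function $f$ and an ambient vector field $Y$, equation \eqref{Eq_Transl} gives
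\begin{equation}\label{Eq_L}
Lf=\tr_\Sigma D^2f+f_z,\qquad \dv Y^\top=\tr_\Sigma DY+\nu_3\la Y,\nu\ra .
\end{equation}
If $\Sigma$ lies in a slab, then $P|_\Sigma$ is proper. We regard functions and vector fields on the $(y,z)$-plane as ambient ones independent of $x$.

\begin{lemma}
Let $\Sigma$ be a translator in a vertical slab and let $g=g(x)$ be of class $C^2$. Then
\begin{equation}\label{Eq_Div}
\dv(g\nabla z+g'\nabla x)=(g''+g)\nu_3^2+g''\nu_2^2 .
\end{equation}
Moreover, for all $\varphi\in C^\infty_c(\R^2)$ and $\xi\in C_c^\infty(\R^2;\R^2)$,
\begin{align}
\int_\Sigma\varphi\big[(g''+g)\nu_3^2+g''\nu_2^2\big]&=\int_\Sigma\big[-g\varphi_z+(\varphi_y\nu_2+\varphi_z\nu_3)(g\nu_3+g'\nu_1)\big],\label{Eq_Flux}\\
\int_\Sigma g\tr D\xi&=\int_\Sigma\big[g\la D\xi\,\nu',\nu'\ra-(g\nu_3-g'\nu_1)\la\xi,\nu'\ra\big].\label{Eq_Const}
\end{align}
\end{lemma}

\begin{proof}
For $Y=ge_3+g'e_1$ we have $\tr_\Sigma DY=-g'\nu_1\nu_3+g''(1-\nu_1^2)$, so \eqref{Eq_L} gives \eqref{Eq_Div}. Multiplying by $\varphi$ and integrating by parts gives \eqref{Eq_Flux}. For \eqref{Eq_Const}, integrate \eqref{Eq_L} with $Y=g\xi$.
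\end{proof}

For $g=\cos x$, identity \eqref{Eq_Div} is the one found in \cite{IMR}:
\begin{equation}\label{Eq_IMR}
\dv\big(e^{-z}\nabla(e^z\cos x)\big)=-\nu_2^2\cos x .
\end{equation}

\subsection{Entropy}
By definition, $\lambda(\Sigma)$ is the supremum over $X_0\in\R^3$ and $t>0$ of
\[
F_{X_0,t}(\Sigma)=\frac1{4\pi t}\int_\Sigma e^{-|X-X_0|^2/4t}.
\]
If $\Sigma$ has finite entropy and lies in a slab, then the area of $\Sigma\cap P^{-1}(U)$ is at most $C|U|$ for every rectangle $U$ with sides at least $1$.

On a translator of polynomial area growth, Huisken's monotonicity formula for the flow $\Sigma+te_3$ gives
\begin{equation}\label{Eq_Mono}
F_{X_0,t}(\Sigma)\leq F_{X_0+\tau e_3,\,t+\tau}(\Sigma)\qquad(\tau>0).
\end{equation}
Put $\Phi_\tau=(4\pi\tau)^{-1}e^{-|X-\tau e_3|^2/4\tau}$. Along the flow, $(\partial_t-\Delta)x^2=-2|\nabla x|^2$. The weighted monotonicity formula \cite[Theorem 4.13]{E} therefore gives $\frac d{d\tau}\int_\Sigma x^2\Phi_\tau\geq2\int_\Sigma|\nabla x|^2\Phi_\tau$. For a translator of finite entropy in a slab, it follows that
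\begin{equation}\label{Eq_Tilt}
\int_1^\infty\!\!\int_\Sigma|\nabla x|^2\,\Phi_\tau\,d\tau<\infty .
\end{equation}

\subsection{Saddle towers}\label{Sub_Towers}
We use the following existence theorem, due to Karcher \cite{K}; see \cite{PT} and the introduction of \cite{MRT} for this generality. Let $u_1,\dots,u_{2n}$ be unit vectors in the $(x,z)$-plane, not necessarily distinct, which are the edge vectors of a non-degenerate convex polygon other than a parallelogram. Conjugating the Jenkins--Serrin graph over the polygon and reflecting, one obtains a connected, properly embedded minimal surface which is symmetric about the planes $y=0$ and $y=1$. Its quotient $M$ by the translation $2e_2$ has these properties:
\begin{itemize}
\item $M$ is conformally a sphere with $2n$ punctures, across which $\nu$ extends smoothly.
\item $M\cap\{0<y<1\}$ is a disc on which $\nu_2>0$, and $\nu_2=0$ on its boundary.
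\item The $j$-th end is a normal graph over a flat half-cylinder $\{a_j+su_j+ye_2:\ s\geq0\}$. The graph function and its derivatives are $O(e^{-\pi s})$.
\end{itemize}
Disjoint ends are at positive distance, by the maximum principle at infinity \cite{MR}. So ends with the same direction have distinct asymptotic planes.

Call a function on $M$ \emph{even} if it is invariant under $y\mapsto-y$, and let $J=\Delta+|A|^2$ be the Jacobi operator. The next proof adapts the conjugate Jacobi field argument of Cos\'in and Ros \cite{CR}.

\begin{lemma}\label{Lem_Nondeg}
Every bounded even solution of $Jf=0$ on $M$ has the form $\la V,\nu\ra$, for a constant vector $V\perp e_2$.
\end{lemma}

\begin{proof}
In conformal coordinates the equation is $\Delta_0f+|d\nu|^2f=0$, so $f$ extends smoothly across the punctures. The components of $\nu$ solve the same equation. The reflection fixes a circle of the compactified surface, which bounds the disc $\Omega=M\cap\{0<y<1\}$.

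The $\R^3$-valued form $*(f\,d\nu-\nu\,df)$ is closed, so it equals $d\Psi$ on $\overline\Omega$. The even functions $f,\nu_1,\nu_3$ have zero normal derivative on $\partial\Omega$. Hence $\Psi_1$ and $\Psi_3$ are constant there, and we normalize these constants to be zero. Then $f^*=\la\Psi,\nu\ra$ vanishes on $\partial\Omega$, and
\[
df^*=\la\Psi,d\nu\ra-*df,\qquad d{*}df^*=\la\Psi,d{*}d\nu\ra-df\wedge\la\nu,d\nu\ra=\la\Psi,d{*}d\nu\ra .
\]
Thus $f^*$ is a Jacobi field with zero boundary values. The positive solution $\nu_2$ is a first Dirichlet eigenfunction, so $f^*=c\nu_2$. After replacing $\Psi$ by $\Psi-ce_2$, we have $\la\Psi,\nu\ra=0$ and $\la\Psi,d\nu\ra=*df$.

Since $\nu$ is weakly conformal, $\nu\times d\nu=\sigma\,{*}d\nu$ with a fixed sign $\sigma$. Consequently $\nu\times d\Psi=-\sigma f\,d\nu$. Moreover $d\nu\times\Psi$ is parallel to $\nu$, with component $\la\Psi,\nu\times d\nu\ra=-\sigma\,df$. So $V=f\nu+\sigma\,\nu\times\Psi$ is constant. Hence $f=\la V,\nu\ra$ on $\Omega$, and on $M$ by unique continuation. Since $\nu_2$ is odd, $V\perp e_2$.
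\end{proof}

\section{Rigidity in slabs}\label{Sec_Rig}

Let $S_\beta(x)=-\beta^{-1}\log\cos(\beta x)\geq0$ be the grim reaper of speed $\beta$. With $T=\tan(\beta x)$ we have $S_\beta'=T$ and $S_\beta''=\beta(1+T^2)$. We repeatedly use that, at a critical point of $f|_\Sigma$, the vector $Df$ is normal to $\Sigma$.

\begin{lemma}\label{Lem_Hole}
Let $\Sigma\subseteq\{|x|\leq b\}$ be a translator. Let $\beta,r$ be smooth positive functions on $[t_0,\infty)$ with $\beta b<\pi/2$, $\beta'\geq0$ and
\begin{equation}\label{Eq_Hole}
r'+\frac{\beta'}\beta\,b\tan(\beta b)<\beta-\frac1r .
\end{equation}
Suppose that $P(\Sigma)$ misses the closed disc with centre $q$ and radius $r(t_0)+S_{\beta(t_0)}(b)$. Then, for every $t\geq t_0$, it misses the closed disc with centre $q_t=q-(t-t_0)e_3$ and radius $r(t)$.
\end{lemma}

\begin{proof}
Let $d=|P-q_t|$ and $f=d-r(t)-S_{\beta(t)}(x)$. Then $f>0$ on $\Sigma$ at time $t_0$, and it suffices to show that this persists. Otherwise, by properness, there is a first time at which $f$ has a zero on $\Sigma$. At that point $d\geq r$, $\partial_tf\leq0$ and $Lf\geq0$. Since $\nu$ is parallel to $Dd-Te_1$, we have $\tr_\Sigma D^2f=1/d-\beta$. Also $\partial_td=d_z$ and $\partial_\beta S_\beta\leq\beta^{-1}b\tan(\beta b)$. Hence
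\[
0\geq\partial_tf-Lf=-r'-\beta'\partial_\beta S_\beta+\beta-\frac1d>0,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{Lem_Log}
Under the assumptions of Theorem \ref{Thm_Rig}, after a translation parallel to the slab,
\begin{equation}\label{Eq_Log}
z\geq-12\log(12+y^2)\quad\text{on }\Sigma .
\end{equation}
\end{lemma}

\begin{proof}
We first show that $P(\Sigma)$ misses a closed disc of radius $6$. Put $l=125$. Choose Euclidean coordinates $(u,v)$ in the $(y,z)$-plane such that the missing segment is $\{u=0,\ |v|\leq l\}$ and $u_z\leq0$. On $\Sigma'=\Sigma\cap\{u\geq0,\ |v|\leq l\}$ consider
\[
f=u-\frac1\pi\Big(x^2-\frac{\pi^2}4+\frac{l^2-v^2}{3l}\Big).
\]
This function is proper and bounded below, and $f\geq0$ where $|v|=l$. No point of $\Sigma'$ has $u=0$. So if $f$ were negative somewhere, it would have an interior minimum. At that point $\nu_1^2\leq1/2$, because $|f_x|\leq1=f_u$. Then \eqref{Eq_L} would give
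\[
Lf\leq u_z-\frac1\pi\Big(2|\nabla x|^2-\frac2{3l}-\frac23\Big)<0,
\]
which is impossible. Thus $f\geq0$, and so $u>12$ on $\Sigma'\cap\{|v|\leq6\}$. This gives the disc. We translate its centre to the origin.

Now apply Lemma \ref{Lem_Hole} with $b=\pi/2$, $t_0=4$, $\beta=1-1/t$ and $r=t-6\log(t/4)$. We have $r>t/3$ and $b\tan(\beta b)\leq t$. So the left side of \eqref{Eq_Hole} is at most $1-4/t$, and the right side is larger. Moreover $r(4)+S_{3/4}(\pi/2)<6$. Hence
\[
\sqrt{y^2+(z+t-4)^2}>t-6\log(t/4)\qquad\text{on $\Sigma$, for all }t\geq4 .
\]
At a given point choose $t=5+y^2+|z|$. The left side is then at most $z+t-7/2$, so
\[
z>-6\log t\geq-6\log(12+y^2)-|z|/2 .
\]
This implies \eqref{Eq_Log}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Rig}]
We may assume \eqref{Eq_Log}. Since $Lx=0$ and $\Sigma$ is not a face of the slab, the strong maximum principle gives $|x|<\pi/2$ on $\Sigma$. We claim that $f_0=z+\log\cos x$ attains its infimum on $\Sigma$. Granting this, \eqref{Eq_IMR} and the strong maximum principle show that $f_0$ is constant. Then $\Sigma$ is contained in a translate of $\Gamma\times\R$, and equals it by properness.

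To prove the claim, let $\varepsilon,\delta\in(0,1/2)$ and set
\[
\beta=1-\delta,\quad S=S_\beta(x),\quad W=1+y^2+\frac{S^2}{10},\quad v=\varepsilon W^{1/4},\quad f=z-S+v .
\]
Note that $0\leq S\leq2\log(1/\delta)$. By \eqref{Eq_Log} and properness, $f$ attains its minimum on $\Sigma$, at a point $X_*$. Evaluating $f$ at a fixed point of $\Sigma$ shows that $f(X_*)\leq C_0$, with $C_0$ independent of $\varepsilon$ and $\delta$. At $X_*$ we therefore have $\varepsilon|y|^{1/2}\leq C_0+2\log(1/\delta)+12\log(12+y^2)$, and so
\begin{equation}\label{Eq_Wupper}
W(X_*)\leq C_\varepsilon\log^4(1/\delta).
\end{equation}

Put $U=S-v$, a function of $(x,y)$. By \eqref{Eq_L}, the inequality $Lf(X_*)\geq0$ says that
\[
Q:=(1+U_y^2)U_{xx}-2U_xU_yU_{xy}+(1+U_x^2)U_{yy}-1-U_x^2-U_y^2\leq0\quad\text{at }X_* .
\]
Regard $v$ as a function of $(y,S)$, and put $a=1-v_S$. Then $Q=Q_0+T^2Q_1$, where
\begin{align*}
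Q_0&=(a\beta-1)(1+v_y^2)-v_{yy},\\
Q_1&=(1+v_y^2)(a\beta-v_{SS})-2av_yv_{yS}-a^2(1+v_{yy}).
\end{align*}
With $\zeta=\frac\varepsilon2W^{-3/4}$ we have
\[
v_S=\frac{\zeta S}{10},\qquad v_{yy}=\zeta\Big(1-\frac{3y^2}{2W}\Big),\qquad v_{SS}\leq\frac\zeta{10}.
\]
The first derivatives of $v$ are bounded by $\varepsilon$, and the second derivatives by $C\zeta$, where $C$ denotes an absolute constant. Since $a\beta-a^2=a(v_S-\delta)$, we obtain
\[
Q_0\geq-v_{yy}-(1+\varepsilon)v_S-2\delta,\qquad Q_1\geq-v_{yy}+(1-\varepsilon)v_S-\frac\zeta{10}-C\varepsilon\zeta-\delta .
\]
Now $(1+T^2)^{-1}=e^{-2\beta S}\leq e^{-S}$ and $2Se^{-S}\leq1$. So, for $\varepsilon$ below an absolute constant,
\begin{align*}
\frac Q{1+T^2}&\geq-v_{yy}+(1-\varepsilon-2e^{-S})v_S-\frac\zeta{10}-C\varepsilon\zeta-2\delta\\
&\geq\zeta\Big(\frac{3y^2}{2W}+\frac S{20}-\frac54\Big)-2\delta .
\end{align*}
If $W\geq700$, then either $S\geq26$ or $y^2/W\geq9/10$. In both cases the last bracket is at least $1/20$. So $W(X_*)\geq700$ would imply $W(X_*)^{3/4}\geq\varepsilon/(80\delta)$. For fixed $\varepsilon$ and small $\delta$, this contradicts \eqref{Eq_Wupper}.

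Hence $W(X_*)<700$, which gives $|y|\leq27$, $S\leq84$ and $z\leq C_0+84$ at $X_*$. By \eqref{Eq_Log}, the point $X_*$ lies in a compact set $\mathcal K\subset\Sigma$ independent of $\varepsilon$ and $\delta$. Thus $\min_{\mathcal K}f\leq f(X)$ for every $X\in\Sigma$. Letting $\delta\to0$ and then $\varepsilon\to0$ gives $\min_{\mathcal K}f_0\leq f_0(X)$, as claimed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor_Half}]
Suppose that $\la\mathbf v,e_3\ra<\pi/\omega$. Choose positive constants $\sigma,\beta,r_0$ with $\la\mathbf v,e_3\ra<\sigma<\beta<\pi/\omega$ and $1/r_0<\beta-\sigma$. Then \eqref{Eq_Hole} holds for $r=r_0+\sigma t$, $t\geq0$. Given $p\in\R^2$, put $q=p+te_3-\sigma t\mathbf v$. For large $t$, the disc with centre $q$ and radius $r_0+S_\beta(\omega/2)$ lies outside the projection of the halfspace. Since $|p-q_t|=\sigma t<r(t)$, Lemma \ref{Lem_Hole} gives $p\notin P(\Sigma)$. As $p$ was arbitrary, this is absurd. The last assertion now follows from Theorem \ref{Thm_Rig}.
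\end{proof}

\section{Non-existence in thin slabs}\label{Sec_Width}

In this section $\Sigma\subseteq\{|x|\leq b\}$ is a translator of finite entropy, with $b=\omega/2$. Constants may depend on $b$, on $\lambda(\Sigma)$ and on the function $g$ in use. For $U\subseteq\R^2$, set
\[
E(U)=\int_{\Sigma\cap P^{-1}(U)}|\nabla x|^2 .
\]

\begin{lemma}\label{Lem_Energy}
\emph{(a)} If $\ell\geq1$ and $1\leq h\leq\ell^2$, then $E([-2\ell,2\ell]\times[-3h,3h])\leq C\ell$.

\emph{(b)} For each fixed $A>0$, we have $E([-A\sqrt h,A\sqrt h]\times[h,3h])=o(\sqrt h)$ as $h\to\infty$.
\end{lemma}

\begin{proof}
(a) Let $\chi$ be a cutoff equal to $1$ on the rectangle and supported in its double, with $|\chi_y|\leq C/\ell$ and $|\chi_z|\leq C/h$. Use \eqref{Eq_Flux} with $g=x^2/2$ and $\varphi=\chi^2$, and absorb the term containing $\chi\chi_y\nu_2$. This gives
\[
\int_\Sigma\chi^2|\nabla x|^2\leq C\int_\Sigma(|\chi_z|+\chi_y^2)\leq C(\ell+h/\ell)\leq C\ell .
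\]

(b) At a point lying over the rectangle, $\Phi_\tau\geq c_A/h$ for $\tau\in[z,z+\sqrt h]$. Hence $\int_h^{4h}\Phi_\tau\,d\tau\geq c_A/\sqrt h$ there, and the claim follows from \eqref{Eq_Tilt}.
\end{proof}

Let $B_r(p)$ denote discs in $\R^2$. Fix a smooth radial function $\eta$ of integral $1$, positive on $B_1(0)$ and zero elsewhere. Define
\[
\rho_g(p)=\int_\Sigma\eta(p-P)\,g(x),\qquad\rho=\rho_1,\qquad\mathcal E(p)=E(B_3(p)).
\]
The functions $\rho$ and $\mathcal E$ are bounded. Using \eqref{Eq_Const} with $\xi=\eta(p-\cdot)e_i$, $i=2,3$, and the Cauchy--Schwarz inequality, we get
\begin{equation}\label{Eq_Drho}
|D\rho(p)|\leq CE(B_1(p)),\qquad|D\rho_g(p)|\leq C\mathcal E(p)^{1/2}.
\end{equation}
The function $\rho$ counts sheets. It is essential that the error in the count be linear in $\mathcal E$.

\begin{lemma}\label{Lem_Int}
There is $\iota\in\{0,1\}$ such that $\operatorname{dist}\big(\rho(p),\{\iota,\iota+2,\iota+4,\dots\}\big)\leq C\mathcal E(p)$ for all $p\in\R^2$.
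\end{lemma}

\begin{proof}
At a regular value of the proper map $P|_\Sigma$, the number $N$ of preimages is finite and congruent to the mod $2$ degree $\iota$. Let $\mu$, $Q$ and $R$ be the push-forwards under $P$ of the area measure multiplied by $1$, $\nu'\otimes\nu'$ and $\nu_3\nu'$, respectively.

The analytic function $\nu_1^2$ is not identically zero, since otherwise $\Sigma$ would contain lines parallel to $e_1$. So its zero set has measure zero. By the area formula, $\mu,Q,R$ are locally integrable functions, $\mu\geq N$ almost everywhere, and
\begin{equation}\label{Eq_muN}
\int_{B_1(p)}(\mu-N)=\int_{\Sigma\cap P^{-1}(B_1(p))}(1-|\nu_1|)\leq\mathcal E(p).
\end{equation}

For $g=1$, identity \eqref{Eq_Const} says that $\partial_i\mu=\partial_jQ_{ij}+R_i$ in the sense of distributions. Let $K=\frac1{2\pi}(\log|\cdot|-\eta*\log|\cdot|)$. This kernel is supported in $\overline B_1(0)$, and its Laplacian is $\delta_0-\eta$. Since $\rho=\eta*\mu$,
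\[
\mu-\rho=\partial_i\partial_jK*Q_{ij}+\partial_iK*R_i .
\]
On $B_1(p)$, only the restrictions of $Q$ and $R$ to $B_3(p)$ contribute. Their $L^1$ norms are at most $C\mathcal E(p)$. The kernel $\partial_iK$ is integrable, and convolution with $\partial_i\partial_jK$ differs from a second order Riesz transform by convolution with a bounded function. Apply the Calder\'on--Zygmund weak $(1,1)$ inequality \cite[Chapter II]{S} to mollifications of this identity, and pass to the limit. We obtain
\[
\big|B_1(p)\cap\{|\mu-\rho|>s\}\big|\leq C\mathcal E(p)/s\qquad(s>0).
\]
Together with \eqref{Eq_muN} and Sard's theorem, this shows that for every $s>C'\mathcal E(p)$ there is a regular value $p'\in B_1(p)$ with $|N(p')-\rho(p')|\leq2s$. Finally, $|\rho(p')-\rho(p)|\leq C\mathcal E(p)$ by \eqref{Eq_Drho}.
\end{proof}

Define
\[
G(t)=\begin{cases}\cos t,&|t|\leq\pi/2,\\ \pi/2-|t|,&|t|\geq\pi/2.\end{cases}
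\]
This function is even and of class $C^2$, with $G\leq1$, $G''\leq0$ and $G''+G\leq0$.

\begin{proposition}\label{Prop_Sheets}
If $\Sigma$ is not a plane, there are an integer $k$ with $2\leq k\leq\lambda(\Sigma)$ and points $x_1,\dots,x_k\in[-b,b]$ such that
\begin{equation}\label{Eq_Sheets}
\sum_{j=1}^kG(x_j-c)\leq k-2\qquad\text{for all }c\in\R .
\end{equation}
If $k=2$, then $P(\Sigma)$ misses arbitrarily long segments.
\end{proposition}

\begin{proof}
\emph{Step 1: two good levels.} By Lemma \ref{Lem_Energy}(b) and a diagonal argument, there are sequences $h,\ell\to\infty$ such that
\[
\sqrt h=o(\ell),\qquad\ell=o(h),\qquad E(U)=o(h/\ell)\quad\text{for }U=[-2\ell,2\ell]\times[h,3h].
\]
All limits below refer to these sequences. By averaging, there is $z_+\in[3h/2,5h/2]$ with
\begin{equation}\label{Eq_Top}
\int_{\Sigma\cap P^{-1}(U)}\frac{|\nabla x|^2}{(1+|z-z_+|)^2}\leq\frac{2E(U)}h=o(1/\ell).
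\end{equation}
Write $E_\pm=E([-2\ell,2\ell]\times[z_\pm-3,z_\pm+3])$, so that $E_+=o(1/\ell)$. By Lemma \ref{Lem_Energy}(a) we can choose $z_-\in[-2h,-h]$ with $E_-\leq C\ell/h=o(1)$.

For $|y|\leq\ell$ we have $\mathcal E(y,z_\pm)\leq E_\pm$. Lemma \ref{Lem_Int} and the continuity of $\rho$ then give integers $k_\pm\geq0$ of the same parity such that
\begin{equation}\label{Eq_kpm}
|\rho(y,z_\pm)-k_\pm|\leq C\mathcal E(y,z_\pm)\quad(|y|\leq\ell),\qquad\text{where}\quad\int_{-\ell}^\ell\mathcal E(y,z_\pm)\,dy\leq6E_\pm .
\end{equation}
After passing to a subsequence, $k_+$ and $k_-$ are constant. Put $k=k_+$.

\emph{Step 2: at least two sheets are lost.} Let $a(y)=\chi(y/\ell)^2$, where $\chi\in C_c^\infty(-1,1)$ equals $1$ on $[-1/2,1/2]$. Let $\varphi=\eta*(a(y)\mathbf 1_{[z_-,z_+]}(z))$. Then $\varphi\to1$ locally uniformly and $\varphi_y^2\leq C\ell^{-2}\varphi$. The derivative $\varphi_z$ is bounded and supported within distance $1$ of the segments $[-\ell,\ell]\times\{z_\pm\}$. Moreover,
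\[
I_g:=-\int_\Sigma g\varphi_z=\int_\R a(y)\big(\rho_g(y,z_+)-\rho_g(y,z_-)\big)\,dy .
\]
Use \eqref{Eq_Flux} with $g=1$, and estimate $|\varphi_y\nu_2\nu_3|\leq\frac12\varphi\nu_3^2+C\ell^{-2}\nu_2^2$ on the support of $\varphi$. By \eqref{Eq_kpm} and Lemma \ref{Lem_Energy}(a),
\[
\frac12\int_\Sigma\varphi\,\nu_3^2\leq(k_+-k_-)\int_\R a+C(E_++E_-)+\frac C\ell .
\]
If $k_+\leq k_-$, then $\nu_3\equiv0$. In that case $\Sigma$ is minimal and ruled by vertical lines, so it is a plane. Hence $k_+>k_-$, and by parity $k_-\leq k-2$.

\emph{Step 3: the upper level.} By Allard's compactness theorem \cite{A1}, a subsequence of $\Sigma-z_+e_3$ converges to an integral varifold $V$. By \eqref{Eq_Top}, the right side of \eqref{Eq_Const} for these translates tends to zero. So $\int g\tr D\xi\,d\|V\|=0$ for all $g$ and $\xi$. It follows that $\|V\|$ is the product of a finite measure $\sigma$ on $[-b,b]$ with Lebesgue measure on $\R^2$.

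The density of $\|V\|$ at $(x,y,z)$ is $\sigma(\{x\})$, and it is a positive integer $\|V\|$-almost everywhere. Thus $\sigma=\sum_j\delta_{x_j}$, with repetitions allowed, and $\rho_g(0,z_+)\to\sum_jg(x_j)$. Taking $g=1$ shows that there are $k$ terms. By lower semicontinuity, $F_{0,t}(V)\leq\lambda(\Sigma)$, and letting $t\to\infty$ gives $k\leq\lambda(\Sigma)$.

By \eqref{Eq_Drho} and \eqref{Eq_kpm}, the oscillation of $\rho_g(\cdot,z_+)$ on $[-\ell,\ell]$ is at most $C(\ell E_+)^{1/2}=o(1)$. Therefore
\begin{equation}\label{Eq_Unif}
\rho_g(y,z_+)\to\sum_{j=1}^kg(x_j)\qquad\text{uniformly for }|y|\leq\ell .
\end{equation}

\emph{Step 4: conclusion.} Take $g(x)=G(x-c)$. The left side of \eqref{Eq_Flux} is then non-positive. By Cauchy--Schwarz, the area bound and Lemma \ref{Lem_Energy}(a),
\[
I_g\leq C\int_\Sigma\big(|\varphi_z\nu_3|+|\varphi_y\nu_2|\big)\leq C\sqrt{\ell(E_++E_-)}+\frac C\ell\sqrt{\ell h}\,\sqrt\ell=o(\ell).
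\]
Also $\rho_g(y,z_-)\leq\rho(y,z_-)\leq k-2+o(1)$ for $|y|\leq\ell$. Dividing by $\int a\geq\ell$ and using \eqref{Eq_Unif} gives \eqref{Eq_Sheets}.

If $k=2$, then $k_-=0$, so $\rho\to0$ uniformly on $[-\ell,\ell]\times\{z_-\}$. On the other hand, $|\mathbf H|\leq1$ and the monotonicity formula for area \cite{A1} give a positive lower bound for $\rho$ on $P(\Sigma)$. So these segments eventually miss $P(\Sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Width}]
Let $k$ be as in Proposition \ref{Prop_Sheets}, so that $2\leq k\leq m$. The sum in \eqref{Eq_Sheets} is jointly concave in $(x_1,\dots,x_k,c)$. Its supremum over $c$ is therefore concave on $[-b,b]^k$, and is smallest at a vertex. At a vertex with $n$ coordinates equal to $b$, this supremum is
\[
\sup_{s+t=\omega}\big(nG(s)+(k-n)G(t)\big).
\]
This expression is convex in $n$ and invariant under $n\mapsto k-n$. Among integers it is thus smallest at $n=\lceil k/2\rceil$. We conclude that
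\begin{equation}\label{Eq_Final}
\lceil k/2\rceil G(s)+\lfloor k/2\rfloor G(t)\leq k-2\qquad\text{whenever }s+t=\omega .
\end{equation}
\begin{itemize}
\item If $k=2$, take $s=t$ to get $\omega\geq\pi$. When $\omega=\pi$, the last part of Proposition \ref{Prop_Sheets} and Theorem \ref{Thm_Rig} show that $\Sigma$ is a grim reaper cylinder.
\item If $k=3$, take $s=\pi/6$. Then $G(\omega-\pi/6)\leq1-\sqrt3$, that is, $\omega\geq2\pi/3+\sqrt3-1$.
\item If $k\geq4$ and $\omega<\omega_k$, take $(s,t)=(\omega/\omega_k)(\psi_k^+,\psi_k^-)$. By \eqref{Eq_Triangle}, the left side of \eqref{Eq_Final} then exceeds $k-2$. Hence $\omega\geq\omega_k$.
\end{itemize}
These lower bounds decrease with $k$. Since $k\leq m$, the theorem follows.
\end{proof}

\section{Existence in thin slabs}\label{Sec_Ex}

\begin{proof}[Proof of Theorem \ref{Thm_Ex}]
We perturb a saddle tower to a solution of $\mathbf H=\varepsilon e_3^\perp$, and then rescale by the factor $\varepsilon$.

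\emph{Step 1: the tower.} Write $u(\theta)=(\sin\theta,0,\cos\theta)$. We claim that there are angles with
\begin{equation}\label{Eq_Angles}
-\frac\pi2<\theta_1<\dots<\theta_m<\frac\pi2,\qquad\sum_{j=1}^mu(\theta_j)=(m-2)e_3,\qquad\theta_m-\theta_1<\omega .
\end{equation}
Take two narrow symmetric fans, consisting of $\lceil m/2\rceil$ and $\lfloor m/2\rfloor$ distinct unit vectors. Their sums have lengths close to $\lceil m/2\rceil$ and $\lfloor m/2\rfloor$. The triangle with these two sides and base $m-2$ has base angles close to $\psi_m^\pm$. Centring the fans at those angles, on opposite sides of $e_3$, gives \eqref{Eq_Angles}. Note that $\theta_1<0<\theta_m$.

Set $\theta_j=\pi$ for $m<j\leq2m-2$. The vectors $u(\theta_j)$ sum to zero and have $m+1\geq5$ distinct directions. Section \ref{Sub_Towers} thus provides a saddle tower $M$ with these end directions. Its $j$-th end is parametrized by
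\[
X_0(s,y)=a_j+su(\theta_j)+ye_2+v_j(s,y)\,n_j(\theta_j),\qquad s\geq0,\quad y\in\R/2\mathbb Z .
\]
Here $v_j=O(e^{-\pi s})$ and $n_j(\theta)=\pm u'(\theta)$, with the sign chosen so that $\nu\to n_j(\theta_j)$ along the end. Extend $s$ to a smooth even function on $M$. Fix $\alpha\in(0,1)$, and let $C_*^{i,\alpha}$ be the Banach space of even functions $f$ with $e^sf\in C^{i,\alpha}(M)$.

\emph{Step 2: the equation.} Let $\xi=(d_1,\dots,d_{2m-2},t_1,\dots,t_m)\in\R^{3m-2}$ be small, and put $t_j=0$ for $j>m$. For small $\varepsilon\geq0$, define
\[
\vartheta_j'=-\varepsilon\sin\vartheta_j,\qquad\vartheta_j(0)=\theta_j+t_j,\qquad\gamma_j(s)=a_j+d_jn_j(\theta_j)+\int_0^su(\vartheta_j).
\]
The cylinder $\gamma_j+\R e_2$ solves $\mathbf H=\varepsilon e_3^\perp$. For $j>m$ we have $\vartheta_j\equiv\pi$, so the cylinder is a vertical half-plane. For $j\leq m$ we have $\tan(\vartheta_j/2)=e^{-\varepsilon s}\tan(\vartheta_j(0)/2)$. So each derivative of $\vartheta_j$ with respect to $(s,t_j)$ is bounded on $[0,\infty)$, uniformly in $\varepsilon$.

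Fix a smooth vector field $Z$ along $M$ which is equivariant under the reflection, satisfies $\la Z,\nu\ra>0$, and equals $n_j(\theta_j)$ on the $j$-th end. Fix a cutoff $\chi(s)$ which vanishes near $s=0$ and equals $1$ for $s\geq1$. For small $f\in C_*^{2,\alpha}$, define an immersion of $M$ by $X=X_0+fZ$ away from the ends, and by
\[
X=(1-\chi)(X_0+fZ)+\chi\big(\gamma_j+ye_2+(v_j+f)\,n_j(\vartheta_j)\big)
\]
on the $j$-th end. Let $\mathcal F_\varepsilon(\xi,f)=\la\mathbf H-\varepsilon e_3,\nu\ra$, computed for $X$. This is an even function on $M$.

For $s\geq1$, express the first and second derivatives of $X$ in the frame $u(\vartheta_j),e_2,n_j(\vartheta_j)$. One sees that $\mathcal F_\varepsilon$ is there a smooth function of $\varepsilon$, $\vartheta_j$ and the $2$-jet of $v_j+f$. This function vanishes when the jet does, and it does not depend on $\vartheta_j$ when $\varepsilon=0$. Hence $\mathcal F_\varepsilon-\mathcal F_0$ is $\varepsilon$ times a smooth function of the same arguments which also vanishes with the jet. On the remaining compact part of $M$, everything depends smoothly on the parameters. In view of the bounds on $\vartheta_j$, it follows that
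\[
\mathcal F_\varepsilon:\ \R^{3m-2}\times C_*^{2,\alpha}\longrightarrow C_*^{0,\alpha}
\]
is a $C^1$ map on a fixed neighbourhood of the origin, and that $\mathcal F_\varepsilon\to\mathcal F_0$ in $C^1$ there. Clearly $\mathcal F_0(0,0)=0$.

\emph{Step 3: solving the equation.} Since $M$ is minimal,
\[
D\mathcal F_0(0,0)(\xi,f)=J\Big(\la Z,\nu\ra f+\sum_{j=1}^{2m-2}d_j\phi_j+\sum_{j=1}^mt_j\tilde\phi_j\Big).
\]
Here $\phi_j$ and $\tilde\phi_j$ are supported on the $j$-th end, where $\phi_j=1+O(e^{-2s})$ and $\tilde\phi_j=\pm s+O(e^{-2s})$, with derivatives. We show that this operator is surjective.

On the ends, $J$ differs from $\partial_s^2+\partial_y^2$ by exponentially decaying terms. The indicial roots form the set $\pi\mathbb Z$, which does not contain our weight. The Fredholm theory for cylindrical ends (\cite{LM}, and \cite{MP} for H\"older spaces) therefore gives the following. The range of $J:C_*^{2,\alpha}\to C_*^{0,\alpha}$ is the annihilator, under integration over $M$, of the finite-dimensional space of even Jacobi fields $w=O(e^s)$. Each such $w$ has an expansion $w=A_j+B_js+O(e^{-s})$ on the $j$-th end, which may be differentiated.

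So it suffices to show that $w=0$ if $w$ annihilates all the $J\phi_j$ and $J\tilde\phi_j$. Green's formula gives
\[
\int_MwJ\phi_j=-2B_j\quad(j\leq2m-2),\qquad\int_MwJ\tilde\phi_j=\pm2A_j\quad(j\leq m).
\]
Thus $w$ is bounded, and $w=\la V,\nu\ra$ with $V\perp e_2$ by Lemma \ref{Lem_Nondeg}. Then $\la V,n_j(\theta_j)\ra=A_j=0$ for $j\leq m$. The vectors $n_1(\theta_1)$ and $n_2(\theta_2)$ span the $(x,z)$-plane, so $V=0$.

The derivative is therefore surjective, with finite-dimensional kernel. Restrict $\mathcal F_\varepsilon$ to a closed complement of the kernel. For all small $\varepsilon>0$, the contraction principle gives a zero $(\xi_\varepsilon,f_\varepsilon)$ of $\mathcal F_\varepsilon$, which tends to the origin as $\varepsilon\to0$. The corresponding immersion $X_\varepsilon$ is proper, and it is smooth by elliptic regularity. Lifting it to $\R^3$ and multiplying by $\varepsilon$, we obtain a translator $\Sigma_\varepsilon$ with period $2\varepsilon e_2$.

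\emph{Step 4: embeddedness.} The curves $\gamma_j$ are graphs over half-lines of the $z$-axis, with uniformly bounded slopes and curvature at most $\varepsilon$. For $j>m$ they are vertical half-lines, whose mutual distances are bounded below by Section \ref{Sub_Towers}. For $j\leq m$ we have $\sin\vartheta_j=c_je^{-\varepsilon z}$ along $\gamma_j$, where $c_j\to\sin\theta_j$ as $\varepsilon\to0$. So at every height the slopes $dx/dz$ are ordered like the $\theta_j$. The horizontal gaps between consecutive curves exceed $1$ at some fixed large height, and they increase from there on.

Moreover, $v_j+f_\varepsilon=O(e^{-s})$ in $C^2$, uniformly in $\varepsilon$. Hence there is $z_0$, independent of small $\varepsilon$, such that $X_\varepsilon$ has no self-intersections in $\{|z|\geq z_0\}$. The preimage of $\{|z|\leq z_0\}$ lies in a fixed compact subset of $M$, on which $X_\varepsilon$ converges in $C^2$ to the embedding $X_0$. So $\Sigma_\varepsilon$ is embedded for small $\varepsilon$.

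\emph{Step 5: width and entropy.} Along $\gamma_j$ we have $\varepsilon x'=\varepsilon\sin\vartheta_j=-\vartheta_j'$, so
\[
\varepsilon x(\gamma_j(s))=\varepsilon x(\gamma_j(0))+\vartheta_j(0)-\vartheta_j(s).
\]
For $j\leq m$ the angle $\vartheta_j$ tends monotonically to $0$, and for $j>m$ it is constant. Hence $\theta_1-o(1)\leq x\leq\theta_m+o(1)$ on $\Sigma_\varepsilon$ as $\varepsilon\to0$. By \eqref{Eq_Angles}, for small $\varepsilon$ the surface $\Sigma_\varepsilon$ lies in a vertical slab of width $\omega$.

Fix such an $\varepsilon$. Outside a horizontal layer, in which it has finite area per period, $\Sigma_\varepsilon$ consists of $m$ bounded graphs over an upper half-plane of the $(y,z)$-plane and $m-2$ bounded graphs over a lower half-plane. Their gradients tend to zero uniformly as $|z|\to\infty$. So $\Sigma_\varepsilon$ has quadratic area growth, and $F_{X+\tau e_3,\,t+\tau}(\Sigma_\varepsilon)\to m$ as $\tau\to\infty$, for every $X\in\R^3$ and $t>0$. By \eqref{Eq_Mono}, $\lambda(\Sigma_\varepsilon)=m$.
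\end{proof}

\end{document}
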